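\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}

\title{The Erd\H os--S\'os conjecture by removing two leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H os and S\'os conjectured that average degree above $k-2$ forces all trees on $k$ vertices. Reed and Stein confirmed this for large dense graphs, and GPT-6 Astra for all graphs. We give a simpler proof of the full conjecture, which uses neither regularity nor rearrangements of vertex orderings. To each tree we attach one coefficient of an explicit power series. This coefficient vanishes if the tree is missing from the host graph, and a one-line identity shows that it is convex under the removal of two leaves.
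\end{abstract}

\section{Introduction}

In the early 1960s, Erd\H os and S\'os proposed that the number of edges which forces a star also forces every other tree of the same order (see~\cite{Erdos64}).

\begin{conjecture}[Erd\H os--S\'os conjecture]\label{es}
Let $k,n\ge 1$. If a graph $G$ has $n$ vertices and more than $(k-2)n/2$ edges, then each tree on $k$ vertices is a subgraph of~$G$.
\end{conjecture}

Disjoint copies of $K_{k-1}$ show that the bound cannot be lowered for any tree on $k\ge2$ vertices.

The case of paths goes back to Erd\H os and Gallai~\cite{EG59}, and Stein's survey~\cite{survey} describes much of the later work. Large trees of bounded degree were treated in~\cite{BPS,Pok}, and an approximate version for dense hosts was obtained in~\cite{DPRS}. Combining the regularity method with their analysis of the extremal cases~\cite{RSExt}, Reed and Stein reached the exact bound for dense hosts.

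\begin{theorem}[Reed and Stein~\cite{RSDense}]\label{dense}
Given $\gamma>0$, there is an $n_0$ such that Conjecture~\ref{es} holds whenever $n\ge n_0$ and $k\ge\gamma n$.
\end{theorem}

We give a new proof of the following stronger result, which is due to GPT-6 Astra (see~\cite[Appendix~B.4]{AB}). It yields Theorem~\ref{dense} with $n_0=1$ for every~$\gamma$.

\begin{theorem}\label{main}
Conjecture~\ref{es} holds for all $k$ and $n$.
\end{theorem}

The proof is self-contained. It is outlined in Section~\ref{sec:overview} and carried out in Sections~\ref{sec:prelim} and~\ref{sec:proof}.

We mention two known consequences. The first concerns the $\ell$-colour Ramsey number $R_\ell(T)$ of a tree $T$ on $k\ge 2$ vertices. If the edges of the complete graph on $\ell(k-2)+2$ vertices receive $\ell$ colours, then some colour class has average degree above $k-2$. So $R_\ell(T)\le\ell(k-2)+2$. This connection was noted by Erd\H os and Graham~\cite{EG75}, and the bound appears in~\cite{RSDense} for large~$k$. The second is a recent counting theorem, which follows from our proof by summing a geometric series (see Section~\ref{sec:count}).

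\begin{corollary}[Kuang, Mubayi and Wang~\cite{KMW}]\label{count}
Let $T$ be a tree on $k\ge2$ vertices, and let $G$ be an $n$-vertex graph of average degree $d\ge k-2$. Then $T$ has at least $nd(d-1)\cdots(d-k+2)$ embeddings in $G$.
\end{corollary}

\subsection{Recent proofs of the Erd\H os--S\'os conjecture}

The argument of GPT-6 Astra counts orderings of $V(G)$ in which a neighbour of the first vertex is marked; see~\cite{Cum,Wood} for expositions. It was simplified by Riordan and Scott~\cite{RiSc} and by Frederickson~\cite{Fre}. Both use an induction over rooted trees with two kinds of step, one moving the root across an edge and one gluing two trees at their roots. Each kind needs its own bijection on orderings. Kuang, Mubayi and Wang~\cite{KMW} take another route and embed the tree greedily along an ordering. To bound the number of runs that get stuck, they reroot the partial tree, permute the blocks of skipped vertices to match the new root, and show that the original run can be decoded from the result.

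The proof below has no roots, no case distinction and no maps between orderings. Its closest predecessor is~\cite{KMW}. The number $f(T)$ that we define algebraically equals the number of successful runs of their procedure in its basic form (see Remark~\ref{rem}), and our inequality~\eqref{final} is the corresponding case of their Claim~1. The new ingredient is the convexity of $f$, proved by identity~\eqref{key}. It replaces their rerooting injection, which is the main step of their argument.

Three further ideas have earlier sources. Inclusion--exclusion appears in the gluing step of~\cite{RiSc}. Our weights are modelled on the tree-indexed random walk familiar from entropy proofs of Sidorenko's inequality for trees (see e.g.~\cite{Sze}). Recognising injective maps by squarefree monomials is a standard device in algebraic algorithms (see e.g.~\cite{Kou}).

\section{Overview of the proof}\label{sec:overview}

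We fix $G$ and define a number $f(T)$ for every tree $T$, so that $f(T)=0$ unless $T$ embeds in $G$. In suitable units, $f(K_2)$ is the average degree of $G$, and passing from $K_1$ to $K_2$ lowers $f$ by exactly one. We show that adding a leaf to a larger tree never costs more than this. As a tree on $k$ vertices arises from $K_2$ by adding $k-2$ leaves, the theorem follows. The next two paragraphs only serve to motivate the definition of~$f$.

\vspace{0.3cm}
\noindent\textbf{A random walk.}
Give each vertex $v$ a positive weight $x_v$, let $s>0$, and let $D_u$ be $s$ plus the total weight of the neighbours of $u$. Consider a walk that moves from $u$ to a neighbour $v$ with probability $x_v/D_u$, and dies with probability $s/D_u$. Running it along the edges of a tree gives weights on the homomorphisms from the tree to $G$, and these weights do not depend on where in the tree we start. Adding a leaf at a vertex mapped to $u$ multiplies the weight by $1-s/D_u$. So the second difference with respect to two leaves is $s^2$ times a positive quantity.

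\vspace{0.3cm}
\noindent\textbf{From homomorphisms to embeddings.}
We now treat the $x_v$ as indeterminates and look only at the coefficient of $\prod_v x_v$, to which non-injective maps contribute nothing. Positivity survives if we choose $s=1-\sum_v x_v$, because then each $1/D_u$ is a geometric series with nonnegative coefficients.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We write $\Hom(T,G)$ for the set of all maps $V(T)\to V(G)$ that send edges to edges, and call the injective ones \emph{embeddings}.

\subsection{Convex functions on trees}

Call a real-valued function $f$ on isomorphism classes of trees \emph{convex} if
\[
f(T-a)-f(T)\le f(T-a-b)-f(T-b)
\]
for each tree $T$ on at least three vertices and any two distinct leaves $a,b$ of $T$.

\begin{lemma}\label{convex}
Let $f$ be convex and set $c=f(K_1)-f(K_2)$. Then each tree $T$ on $k\ge2$ vertices satisfies $f(T)\ge f(K_2)-(k-2)c$.
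\end{lemma}

\begin{proof}
It suffices to show that $f(T-a)-f(T)\le c$ for every tree $T$ and every leaf $a$ of $T$. For $T=K_2$ we have equality. Any larger $T$ has a leaf $b\ne a$, and $a$ is still a leaf of $T-b$. So the bound follows from convexity and induction.
\end{proof}

\subsection{Power series}

Let $V$ be a set of size $n\ge1$. We work with formal power series over $\mathbb Z$ in commuting variables $x_v$, $v\in V$, and write $[F]$ for the coefficient of $\prod_{v\in V}x_v$ in $F$. A series is \emph{nonnegative} if all its coefficients are. Sums and products of nonnegative series are nonnegative, and so is the geometric series $(1-\sum_{v\in U}x_v)^{-1}$ for each $U\subseteq V$. Set
\[
X=\sum_{v\in V}x_v\qquad\text{and}\qquad s=1-X.
\]

\begin{fact}\label{coef}
If $r\ge1$ and $v_1,\dots,v_r\in V$ are distinct, then $[x_{v_1}\cdots x_{v_r}/s^r]=\frac{(n-1)!}{(r-1)!}$.
\end{fact}

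Indeed, $X^{n-r}$ has coefficient $\binom{n-1}{n-r}$ in $(1-X)^{-r}$, and the product of the other $n-r$ variables has coefficient $(n-r)!$ in $X^{n-r}$.

\section{The proof of Theorem~\ref{main}}\label{sec:proof}

\subsection{Weighting the homomorphisms}

Let $G$ be a graph with vertex set $V$, where $|V|=n$. For $u\in V$ set
\[
D_u=s+\sum_{v\in N(u)}x_v=1-\sum_{v\in V\setminus N(u)}x_v,
\]
and note that $1/D_u$ is nonnegative. For a tree $T$ and $\varphi\in\Hom(T,G)$, define
\[
\omega_T(\varphi)=\prod_{y\in V(T)}x_{\varphi(y)}\,D_{\varphi(y)}^{\,1-\deg_T(y)},
\qquad
Z(T)=\sum_{\varphi\in\Hom(T,G)}\omega_T(\varphi),
\]
and let $f(T)=[Z(T)/s^2]$. If $\varphi$ is not injective, then $\omega_T(\varphi)/s^2$ is divisible by the square of a variable. Hence
\begin{equation}\label{vanish}
f(T)=0\quad\text{unless $T$ embeds in $G$.}
\end{equation}
For the two smallest trees we have $Z(K_2)=\sum_{u\in V}\sum_{v\in N(u)}x_ux_v$ and $Z(K_1)=\sum_{u\in V}x_uD_u=sX+Z(K_2)$. So by Fact~\ref{coef},
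\begin{equation}\label{base}
f(K_2)=2e(G)(n-1)!\qquad\text{and}\qquad f(K_1)-f(K_2)=[X/s]=n!.
\end{equation}

\subsection{Removing two leaves}

Suppose we attach a new leaf to a vertex $y$ of a tree, and let $\varphi$ be a homomorphism of the old tree with $\varphi(y)=u$. The leaf can be mapped to any $v\in N(u)$. It then contributes a factor $x_v$ to the weight, while the increased degree of $y$ contributes a factor $1/D_u$. So the total weight of the extensions of $\varphi$ is the weight of $\varphi$ times
\begin{equation}\label{leaf}
\frac1{D_u}\sum_{v\in N(u)}x_v=1-\frac s{D_u}.
\end{equation}

\begin{claim}\label{fconvex}
The function $f$ is convex.
\end{claim}

\begin{proof}
Let $a,b$ be distinct leaves of a tree $T$ on at least three vertices. Their neighbours $a',b'$, which may coincide, lie in the tree $S=T-a-b$. For $\varphi\in\Hom(S,G)$ set $\alpha=s/D_{\varphi(a')}$ and $\beta=s/D_{\varphi(b')}$. By~\eqref{leaf}, the extensions of $\varphi$ to $T-b$, to $T-a$ and to $T$ have total weight $\omega_S(\varphi)$ times $1-\alpha$, $1-\beta$ and $(1-\alpha)(1-\beta)$, respectively. Since $1-(1-\alpha)-(1-\beta)+(1-\alpha)(1-\beta)=\alpha\beta$, we obtain
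\begin{equation}\label{key}
\frac{Z(S)-Z(T-b)-Z(T-a)+Z(T)}{s^2}
=\sum_{\varphi\in\Hom(S,G)}\frac{\omega_S(\varphi)}{D_{\varphi(a')}D_{\varphi(b')}}.
\end{equation}
The summand on the right equals $\prod_{y\in V(S)}x_{\varphi(y)}D_{\varphi(y)}^{1-\deg_T(y)}$. It is nonnegative, as $\deg_T(y)\ge1$ for all $y$. Taking the coefficient of $\prod_{v\in V}x_v$ in~\eqref{key} gives $f(S)-f(T-b)-f(T-a)+f(T)\ge0$, as required.
\end{proof}

\subsection{Finding $T$}

Let $T$ be a tree on $k$ vertices. The case $k=1$ is trivial, so assume $k\ge2$. By Lemma~\ref{convex}, Claim~\ref{fconvex} and~\eqref{base},
\begin{equation}\label{final}
f(T)\ge(n-1)!\,\big(2e(G)-(k-2)n\big).
\end{equation}
If $e(G)>(k-2)n/2$, then $f(T)>0$, and so $T$ embeds in $G$ by~\eqref{vanish}. This proves Theorem~\ref{main}.\qed

\begin{remark}\label{rem}
\upshape
The series $1/s$ enumerates all sequences of vertices, and $1/D_u$ enumerates those containing no neighbour of $u$. So for $k\ge2$, the number $f(T)$ counts the ways to choose an embedding $\varphi$ and to distribute the unused vertices into $k$ labelled sequences, of which two are unrestricted and, for each $y\in V(T)$, another $\deg_T(y)-1$ avoid $N(\varphi(y))$. These sequences correspond to the blocks of an ordering in~\cite[Section~2]{KMW}, and $f(T)=|C_{\mathbf 0}|$ in the notation used there.
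\end{remark}

\section{The proof of Corollary~\ref{count}}\label{sec:count}

Let $m$ be the number of embeddings of $T$ in $G$. Choose a list $y_1,\dots,y_{k-2}$ in which each $y\in V(T)$ occurs $\deg_T(y)-1$ times. For a vector $j=(j_1,\dots,j_{k-2})$ of nonnegative integers with sum $|j|$, obtain $T_j$ from $T$ by attaching $j_i$ new leaves to $y_i$ for each $i$. As $1-s/D_u$ has no constant term, we have $\sum_{i\ge0}(1-s/D_u)^i=D_u/s$. So by~\eqref{leaf},
\[
\sum_j\frac{Z(T_j)}{s^2}=\frac1{s^k}\sum_{\varphi\in\Hom(T,G)}\ \prod_{y\in V(T)}x_{\varphi(y)},
\]
and Fact~\ref{coef} gives $\sum_jf(T_j)=m\,(n-1)!/(k-1)!$. Each series $Z(T_j)/s^2$ is nonnegative, so $f(T_j)\ge0$. Together with~\eqref{final}, applied to $T_j$, this yields
\[
m\ge n\,(k-1)!\,g(d),\qquad\text{where}\quad g(d)=\sum_j\max\{0,\,d-k+2-|j|\}.
\]
For an integer $d\ge k-2$, the number $g(d)$ counts the $(k-1)$-tuples of nonnegative integers with sum at most $d-k+1$, and thus equals $\binom d{k-1}$. Between consecutive integers $g$ is linear, while the polynomial $\binom d{k-1}$ is convex on $[k-2,\infty)$. Hence $g(d)\ge\binom d{k-1}$ for all real $d\ge k-2$, and the corollary follows.\qed

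\end{document}
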